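# A Wilks theorem for normal mixtures with any number of components, with application to feature screening for clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies homogeneity tests for mixtures of normal distributions with unknown means and variances, and their use in screening features for clustering. The normal family is not strongly identifiable, and explicit null distributions have been available only when each component is split into at most two. We prove that for every number $G$ of components and every choice of initial weights, the EM-test statistic, centered by its penalty, converges to $\chi^2_{2G-2}$. The same law holds for the likelihood ratio statistic with weights bounded away from zero, and for indirect observations such as Poisson-lognormal counts. The proof rests on a truncated moment problem: for any $G$ prescribed weights, the map from the component means and variances to the first $2G$ moments has topological degree $G!$. We bound the relative error of the chi-square approximation far into the tail, and show that screening achieves exact selection at the minimax signal strength $(\log p/n)^{1/(4G)}$ for $p\ge n$ features. We also find the limiting distribution of the likelihood ratio statistic for $G_0$ against $G$ components, for all $G_0<G$.

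## 1 Introduction

Clustering is often performed on data with far more features than samples. Usually only a few features differ between clusters, and the others add noise and computing cost. It is therefore useful to discard irrelevant features first. A relevant feature has a heterogeneous mixture as its marginal distribution, so this task leads to a large number of homogeneity tests.

Screening with a response variable is well understood (Fan and Lv, 2008). Without a response, Chan and Hall (2010) test each feature for unimodality, and Jin and Wang (2016) use the Kolmogorov-Smirnov statistic. Wang, Chen and Xi (2023) use the EM-test of Li, Chen and Marriott (2009). They obtain its limiting distribution and screening properties for any number of components, assuming strong identifiability.

As they point out, this assumption excludes the normal family with unknown mean and variance. The normal density satisfies $\partial_\mu^2\phi=2\partial_{\sigma^2}\phi$, so the effects of unequal means and unequal variances can cancel to high order. The same identity holds whenever a normal variable is observed indirectly, as in the Poisson-lognormal model for sequencing counts.

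This difficulty is a long-standing one. Likelihood ratio theory for mixtures (Hartigan, 1985; Dacunha-Castelle and Gassiat, 1999; Gassiat, 2002; Liu and Shao, 2003; Azaïs, Gassiat and Mercadier, 2009) expresses the limit through a set of limiting scores, which must be found for each family. Zhang and Volgushev (2026) treat nonparametric location mixtures with known variance.

For unknown and unequal variances, Chen and Li (2009) obtained a $\chi^2_2$ limit for one against two components. Chen, Li and Fu (2012) split each of $G_0$ components in two and obtained $\chi^2_{2G_0}$. Kasahara and Shimotsu (2015, 2019) treated $G_0$ against $G_0+1$ components, including regression and multivariate models. Ho and Nguyen (2016) related estimation rates to a system of polynomial equations, and determined its solvability for two and three merging components; see also arXiv:2612.46005 on estimation rates. To our knowledge, no explicit null distribution is known when three or more components merge.

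We solve this problem for any number of components. The main results are as follows.

- Under homogeneity, the EM-test statistic has a $\chi^2_{2G-2}$ limit whatever the initial weights. The resulting p-values are accurate enough for $p$ simultaneous tests when $\log p=o(n^{1/(4G+1)})$.
- Every vector of $2G$ moments close to those of a normal distribution is attained by a $G$-component normal mixture with any prescribed weights.
- Screening selects exactly the relevant features when their heterogeneity exceeds a constant times $\{\log(np)/n\}^{1/(4G)}$. For $p\ge n$, no procedure improves on this order.
- For $G_0$ against $G$ components, each way of splitting the null components gives a $\chi^2_{2(G-G_0)}$ limit. We also identify the limit of the full likelihood ratio statistic, with or without a lower bound on the weights.

The main new idea is the degree computation behind the second result. We combine it with a zero-counting theorem of Kalai, Moitra and Valiant (2010), and with expansions in Hermite polynomials, as in the two-component papers above. Other borrowed arguments are credited where they are used.

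Section 2 gives the model, the statistics and the notation. Section 3 states the results, and Section 4 discusses their limitations. Proofs and examples are in the Appendix.

## 2 Model setup and the EM-test

### 2.1 Model setup

Let $\phi_\theta$ be the normal density with parameter $\theta=(\mu,\sigma^2)$. Let $\Theta\subset\mathbb R\times(0,\infty)$ be compact, and let $\Theta_0$ be a nonempty compact subset of its interior. For $0\le\delta\le1/G$, define
$$
\mathcal P^G_\delta=\Big\{\varphi=\sum_{g=1}^G\alpha_g\phi_{\theta_g}:\ \theta_g\in\Theta,\ \alpha_g\ge\delta,\ \sum_g\alpha_g=1\Big\}.
$$
The $\theta_g$ may coincide, so $G$ may exceed the true number of clusters.

A feature has a latent value $y$ with density $\varphi$, and we observe a possibly noisy version $x$. The density of $x$ with respect to a $\sigma$-finite measure $\nu$ is
$$
\mathcal K\varphi(x)=\int\varphi(y)\,k(x,\mathrm dy),
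$$
where $k$ is a known nonnegative kernel such that $\int k(x,\cdot)\,\nu(\mathrm dx)$ is Lebesgue measure. Direct observation, $x=y$, corresponds to $\mathcal K\varphi=\varphi$. We assume the following throughout.

**(C1)** $\mathcal K$ is injective on the linear span of the functions $y^j\phi_\theta(y)$, with $j\ge0$ and $\theta\in\Theta$.

Appendix D verifies (C1) for Poisson-lognormal counts, censored data and data with measurement error.

### 2.2 The test statistics and the screening procedure

For independent observations $x_1,\dots,x_n$, put $l_n(\varphi)=\sum_i\log\mathcal K\varphi(x_i)$. The likelihood ratio statistic for homogeneity is
$$
\mathrm{LR}_n(\delta)=2\Big\{\sup_{\varphi\in\mathcal P^G_\delta}l_n(\varphi)-\sup_{\theta\in\Theta}l_n(\phi_\theta)\Big\}.
$$

We use the EM-test in the form given by Wang, Chen and Xi (2023). Fix $\lambda\ge0$, an integer $K\ge0$, and a finite set $\mathcal A$ of weight vectors with positive entries. Let $\mathrm{pen}(\alpha)=\lambda\sum_g\log(G\alpha_g)$, which is nonpositive and vanishes at equal weights.

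For each $\alpha^{(0)}\in\mathcal A$, first maximize $l_n$ over $\Theta^G$ with the weights held at $\alpha^{(0)}$. Then perform $K$ EM updates of the penalized likelihood:
$$
w_{gi}=\frac{\alpha_g\mathcal K\phi_{\theta_g}(x_i)}{\mathcal K\varphi(x_i)},\qquad
\alpha_g\leftarrow\frac{\sum_iw_{gi}+\lambda}{n+G\lambda},\qquad
\theta_g\leftarrow\arg\max_{\theta\in\Theta}\sum_iw_{gi}\log\mathcal K\phi_\theta(x_i).
$$
Writing $\varphi^{(K)}$ and $\alpha^{(K)}$ for the result, define
$$
\mathrm{EM}_n^{(K)}=2\max_{\alpha^{(0)}\in\mathcal A}\Big\{l_n(\varphi^{(K)})+\mathrm{pen}(\alpha^{(K)})-\sup_{\theta\in\Theta}l_n(\phi_\theta)\Big\}.
$$

With $p$ features, let $S_1$ be the set of features whose components are not all equal. The screening procedure computes one of these statistics for each feature and retains the set $\hat S_1$ of features whose statistic exceeds a threshold $t_n$.

### 2.3 Notations

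For $z=(a,v)\in\mathbb R^2$, define polynomials $H_j$ and $B_j$ by
$$
\exp(at+vt^2/2)=\sum_{j\ge0}H_j(z)\frac{t^j}{j!},\qquad B_j=\frac{H_j}{\sqrt{j!}}.
$$
We regard $z$ as a change in mean and variance, so $v$ may be negative. Put $\|z\|=\max(|a|,|v|^{1/2})$, which satisfies the triangle inequality. The dilation $r\circ z=(ra,r^2v)$ satisfies $\|r\circ z\|=r\|z\|$ and $B_j(r\circ z)=r^jB_j(z)$ for $r>0$.

The polynomials $h_j(y)=B_j(y,-1)$ are the orthonormal Hermite polynomials. Let
$$
\psi_{j,\theta}(y)=\frac{\partial_\mu^j\phi_\theta(y)}{\sqrt{j!}}=\sigma^{-j}h_j\Big(\frac{y-\mu}{\sigma}\Big)\phi_\theta(y).
$$
We write $|\cdot|$ for the Euclidean norm and $\mathsf h^2(\varphi,\varphi')=\int(\sqrt{\mathcal K\varphi}-\sqrt{\mathcal K\varphi'})^2\,\mathrm d\nu$. Positive constants $c,C$ may change from line to line. In Theorems 1 and 3 they depend only on $G,\Theta,\Theta_0,\mathcal K,\delta,\mathcal A,\lambda$ and $K$.

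## 3 Theoretical results

We begin with the main result.

**Theorem 1.** *Let $G\ge2$, and let the sample come from $\mathcal K\phi_{\theta_0}$ with $\theta_0\in\Theta_0$. Let $\Lambda_n$ be either $\mathrm{EM}_n^{(K)}-2\max_{\alpha\in\mathcal A}\mathrm{pen}(\alpha)$, or $\mathrm{LR}_n(\delta)$ with $0<\delta\le1/G$. Then*
$$
\Lambda_n\xrightarrow{d}\chi^2_{2G-2}.
$$
*More precisely, for $n\ge C$ and all $t\ge0$ with $t+\log n\le n^{1/(4G+1)}$,*
$$
\left|\frac{\mathbb P(\Lambda_n>t)}{\mathbb P(\chi^2_{2G-2}>t)}-1\right|\le C\,\frac{(t+\log n)^{1+1/(4G)}}{n^{1/(4G)}}.
$$

The limit counts two degrees of freedom for each added component and none for its weight. If $\mathcal A$ contains the equal weights, no centering is needed. Two consequences are relevant for screening.

- If $\log p=o(n^{1/(4G+1)})$, Bonferroni's rule with $\chi^2_{2G-2}$ p-values controls the familywise error rate asymptotically, under any dependence between features.
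- For strongly identifiable two-parameter families, the limit is dominated by $\chi^2_3$ for every $G$ (Wang, Chen and Xi, 2023). For the present families, that calibration is asymptotically anticonservative as soon as $G\ge3$.

### 3.1 The truncated moment problem

For positive weights $w=(w_1,\dots,w_m)$ and points $z_1,\dots,z_m\in\mathbb R^2$, put
$$
b_j=\sum_{g=1}^mw_gB_j(z_g),\qquad \Phi_w(z_1,\dots,z_m)=(b_1,\dots,b_{2m}).\tag{1}
$$
For small $z_g$ we have $\sum_gw_g\phi_{\theta+z_g}=\sum_{j\ge0}b_j\psi_{j,\theta}$. Thus $\Phi_w$ records the first $2m$ moments of the mixture in the Hermite basis.

**Theorem 2.** *For every $m\ge1$ and $w\in(0,\infty)^m$, the map $\Phi_w:\mathbb R^{2m}\to\mathbb R^{2m}$ is proper and has Brouwer degree $m!$. In particular, it is onto. Uniformly for $w$ in compact subsets of $(0,\infty)^m$,*
$$
c\max_g\|z_g\|\le\max_{1\le j\le2m}|b_j|^{1/j}\le C\max_g\|z_g\|.\tag{2}
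$$

Inequality (2) shows that the scores of order above $2m$ are negligible. It follows quickly from the zero-counting theorem, and we claim no priority for it. Surjectivity shows that every combination of the first $2m$ scores occurs. The limiting scores therefore form a linear space, which explains the chi-square law.

For comparison, Gauss-Hermite quadrature gives a mixture with a common variance that matches $2m-1$ normal moments (see Wu and Yang, 2020). It requires special weights, and its moment of order $2m$ is always too small. Theorem 2 allows any weights and either sign.

### 3.2 Screening properties

Measure the heterogeneity of a feature by $\max_{g,g'}\|\theta_g-\theta_{g'}\|$. The features may be arbitrarily dependent.

**Theorem 3.** *Let $G\ge2$, $n\ge2$ and $0<\delta\le1/G$. Suppose that every feature has its latent density in $\mathcal P^G_\delta$, and that every feature in $S_1$ has heterogeneity at least $\gamma$. There are constants $C_1,C_2,c$ such that the following hold with $t_n=C_1\log(np)$.*

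*(a) If $\gamma\ge C_2\{\log(np)/n\}^{1/(4G)}$, screening with $\mathrm{LR}_n(\delta)$ gives $\mathbb P(\hat S_1=S_1)\ge1-5/n$.*

*(b) Suppose that $x=y$, and that the pair formed by the mean and variance of each relevant feature lies in $\Theta_0$. Then (a) also holds for $\mathrm{EM}_n^{(K)}$, with any set $\mathcal A$.*

*(c) Let $p\ge16$, $\log p\le n$ and $\gamma=c(\log p/n)^{1/(4G)}$. Fix any cluster proportions $\alpha_g\ge\delta$. Every procedure fails to recover $S_1$ with probability at least $1/2$ under some model as above with these proportions and $|S_1|=1$.*

For fixed $\gamma$, exact selection is thus possible whenever $\log p=o(n)$. Part (b) does not require the initial weights to be close to the true proportions. Its proof shows that the initialization condition (C5) of Wang, Chen and Xi (2023) holds automatically in this setting.

### 3.3 The limiting distribution for testing the number of components

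Now let the true latent density be $\varphi_0=\sum_{k=1}^{G_0}\pi_k\phi_{\theta_{0k}}$, where $\pi_k>0$ and the $\theta_{0k}$ are distinct interior points of $\Theta$. For $G>G_0$, put
$$
\mathrm{LR}_n(G_0,G;\delta)=2\Big\{\sup_{\mathcal P^G_\delta}l_n-\sup_{\mathcal P^{G_0}_\delta}l_n\Big\}.
$$

Let $\mathbf m=(m_1,\dots,m_{G_0})$ be a vector of positive integers with sum $|\mathbf m|$. For $|\mathbf m|=G$, we define a split statistic $\mathrm{LR}_n^{\mathbf m}(\delta)$ by restricting the first supremum. The components must form groups of sizes $m_k$, with group $k$ lying in the Voronoi cell of the null estimate $\hat\theta_{0k}$. The null estimates are labelled so that $\hat\theta_{0k}\to\theta_{0k}$ in probability. The labelling is immaterial when the $m_k$ are equal.

Let $P_0$ be the law of $x$, let $\|\cdot\|_2$ be the norm of $L^2(P_0)$, and put $s_{j,\theta}=\mathcal K\psi_{j,\theta}/\mathcal K\varphi_0$. Define $U_{\mathbf m}$ as the span of the $s_{j,\theta_{0k}}$ with $0\le j\le2m_k$ and $k\le G_0$, and $V_{\mathbf m}$ as its mean-zero subspace. Let $\mathcal T$ be the cone of all mean-zero functions of the form
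$$
d+\sum_{l=1}^{G-|\mathbf m|}\omega_ls_{0,\theta_l},\qquad |\mathbf m|\le G,\quad d\in U_{\mathbf m},\quad\omega_l\ge0,\quad\theta_l\in\Theta.
$$
With $W$ the isonormal Gaussian process on $L^2(P_0)$, write $Q(\mathcal C)=\sup_{d\in\mathcal C}\{2W(d)-\|d\|_2^2\}$ for a cone $\mathcal C$, using a separable version of $W$. Let $\mathbf 1=(1,\dots,1)$.

**Theorem 4.** *(a) If $0<\delta<\min_k\pi_k/G$ and $|\mathbf m|=G$, then*
$$
\mathrm{LR}_n^{\mathbf m}(\delta)\xrightarrow{d}Q(V_{\mathbf m})-Q(V_{\mathbf 1})\sim\chi^2_{2(G-G_0)}.
$$

*(b) For the same $\delta$,*
$$
\mathrm{LR}_n(G_0,G;\delta)\xrightarrow{d}\max_{|\mathbf m|=G}Q(V_{\mathbf m})-Q(V_{\mathbf 1}).
$$

*(c) If $\max_\Theta\sigma^2<2\max_k\sigma_{0k}^2$, then*
$$
\mathrm{LR}_n(G_0,G;0)\xrightarrow{d}Q(\mathcal T)-Q(V_{\mathbf 1}),
$$
*and the limit is finite almost surely.*

The variance condition in (c) makes all scores square integrable. As an illustration, take $x=y$, $G_0=1$ and $\theta_0=(0,1)$. With independent standard normal $Z_j$, the limit in (c) is
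$$
\max_{1\le m\le G}\Big[\sum_{j=3}^{2m}Z_j^2+\sup_{\omega_l\ge0,\,\theta_l\in\Theta}\ \sum_{j>2m}(2\beta_jZ_j-\beta_j^2)\Big],\qquad\beta_j=\sum_{l=1}^{G-m}\omega_lB_j(\theta_l-\theta_0).
$$
Here $m$ components merge at $\theta_0$, and the other $G-m$ have vanishing weights.

## 4 Discussion

Although normal mixtures are not strongly identifiable, their homogeneity tests have a simple null law when the weights stay away from zero. The cancellation between means and variances makes every direction in a space of $2G$ scores attainable, and the usual cone constraints disappear.

The results have some limitations. The error bound in Theorem 1 decreases slowly when $G$ is large, and we have not studied the approximation numerically. Calibration by simulation may be preferable at moderate sample sizes. We take $G$ fixed and $\Theta$ compact, whereas the two-component EM-tests allow unbounded parameter sets by penalizing the variances. The EM-test also starts from a global maximization, whose computation we do not address. Finally, the latent variable is univariate. For multivariate mixtures, an explicit description of the limiting scores for general $G$ remains to be found.

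## Appendix A. Proofs of the moment results

### A.1 Preliminaries

The generating function gives $H_{j+1}=aH_j+jvH_{j-1}$. Since $H_j$ has nonnegative coefficients, it also gives, for every $t>0$,
$$
|B_j(a,v)|\le\sqrt{j!}\;t^{-j}\exp(|a|t+|v|t^2/2).\tag{3}
$$
Take $t=\sqrt j/\|z\|$ and $t=\sqrt j$ in turn, and use $j!\le j^j$. For every $\kappa>0$ we get
$$
|B_j(z)|\le(5\|z\|)^j,\qquad |h_j(y)|\le C_\kappa^je^{\kappa y^2}.\tag{4}
$$
Comparing generating functions shows that, whenever $\sigma^2+v>0$,
$$
\int h_j\Big(\frac{y-\mu}{\sigma}\Big)\phi_{\theta+z}(y)\,\mathrm dy=\sigma^{-j}B_j(z).\tag{5}
$$
Hence there is $r_0>0$ such that, for $\theta\in\Theta$ and $\|z\|\le r_0$,
$$
\phi_{\theta+z}=\sum_{j\ge0}B_j(z)\psi_{j,\theta}.\tag{6}
$$
This is the Hermite expansion of $\phi_{\theta+z}/\phi_\theta$, and by (4) it converges absolutely, both pointwise and in $L^1$.

We also use the following linear independence. If $\sum_lq_l\phi_{\theta_l}=0$ for distinct $\theta_l$ and polynomials $q_l$, then every $q_l$ is zero, as one sees by letting $y\to\infty$.

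**Lemma 1.** *If $F$ is a linear combination of $m+1$ normal densities, there is a nonzero polynomial $q$ of degree at most $2m$ with $qF\ge0$.*

*Proof.* Kalai, Moitra and Valiant (2010) prove that a nonzero linear combination of $N$ normal densities with distinct variances has at most $2N-2$ real zeros. Sign changes persist under small perturbations of the variances, so $F$ has at most $2m$ sign changes. Take $q$ with simple zeros at these points and the appropriate sign. ∎

### A.2 Proof of Theorem 2

**Step 1. The only zero is the origin.** Suppose that $\Phi_w(z)=0$. Choose $\theta=(0,\sigma^2)$ with $\sigma^2>\max_g|v_g|$, and put $F=\sum_gw_g(\phi_{\theta+z_g}-\phi_\theta)$. By (5), $F$ is orthogonal to all polynomials of degree at most $2m$. With $q$ from Lemma 1, we have $qF\ge0$ and $\int qF=0$, so $F=0$. Linear independence and the positivity of the weights give $z_g=0$ for all $g$.

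Compactness now gives (2) on the set $\max_g\|z_g\|=1$, and dilation extends it to all $z$. Thus $\Phi_w$ is proper. By homotopy invariance, its degree $D_m$ does not depend on $w$.

**Step 2. A planar map.** We show that $\Psi_m=(H_{2m-1},H_{2m}):\mathbb R^2\to\mathbb R^2$ has degree $m$. For $v\ge0$, $H_{2m}(a,v)$ is an even moment of $N(a,v)$, so it is positive away from the origin. For $v<0$, use the coordinates $(a,v)=(r\xi,-r^2)$ with $r>0$. The map $(r,\xi)\mapsto(a,v)$ has Jacobian $2r^2>0$. Writing $\mathrm{He}_j(\xi)=H_j(\xi,-1)$, we have
$$
\Psi_m=\big(r^{2m-1}\mathrm{He}_{2m-1}(\xi),\ r^{2m}\mathrm{He}_{2m}(\xi)\big).
$$

The polynomial $\mathrm{He}_{2m}$ has $2m$ simple real zeros, and its derivative is $2m\,\mathrm{He}_{2m-1}$. So $\mathrm{He}_{2m-1}$ is nonzero at these zeros and alternates in sign. It follows that $\Psi_m$ vanishes only at the origin, and is therefore proper by homogeneity. It also follows that $(1,0)$ has exactly $m$ preimages. At each of them the Jacobian in $(r,\xi)$ is
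$$
2m(2m-1)\,r^{4m-2}\,\mathrm{He}_{2m-1}(\xi)^2>0.
$$
The degree is therefore $m$. In particular, $D_1=1$.

**Step 3. Separating the scales.** Let $m\ge2$ and fix $w'=(w_1,\dots,w_{m-1})$. For $r>0$, take $w_m=r^{2m-3/2}$ and evaluate $\Phi_w$ at $(r\circ z_1,\dots,r\circ z_{m-1},z_m)$. Its $j$th coordinate is
$$
r^j\sum_{g<m}w_gB_j(z_g)+r^{2m-3/2}B_j(z_m).
$$
Divide this by $r^{\min(j,\,2m-3/2)}$, and call the resulting map $\Phi^r$. It is obtained from $\Phi_w$ by positive diagonal changes of coordinates. Hence its only zero is the origin, and its degree on the unit ball is $D_m$.

As $r\to0$, $\Phi^r$ converges uniformly on the closed unit ball to
$$
(z_1,\dots,z_m)\mapsto\big(\Phi_{w'}(z_1,\dots,z_{m-1}),\ B_{2m-1}(z_m),\ B_{2m}(z_m)\big).
$$
This product map vanishes only at the origin and has degree $mD_{m-1}$. The degree is stable under uniform perturbation, so $D_m=mD_{m-1}$ and $D_m=m!$. A proper map of nonzero degree is onto. ∎

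### A.3 A bound that is uniform in the weights

The lower bound in (2) fails when weights tend to zero. The next lemma replaces it in the proof of Theorem 4.

**Lemma 2.** *There is $C=C(m)$ such that, for all $w\in[0,\infty)^m$, $0<\epsilon\le1$ and $\max_g\|z_g\|\le\epsilon$,*
$$
|b_j|\le C^j\epsilon^{j-2m}\max_{1\le i\le2m}|b_i|\qquad(j>2m).
$$

*Proof.* By dilation we may take $\epsilon=1$.

**Step 1.** We first find $J\ge2m$ such that
$$
|b_j|\le C^j\max_{1\le i\le J}|b_i|\qquad(j\ge1).\tag{7}
$$
We use polynomial division with norm control, a device from the study of Bautin ideals (Françoise and Yomdin, 1997). Regard the $b_j$, $j\ge1$, as polynomials in the $3m$ variables $(w_g,a_g,v_g)$. By Hilbert's basis theorem, their ideal is generated by $b_1,\dots,b_J$ for some $J\ge2m$. Let $g_1,\dots,g_N$ be a Gröbner basis for the lexicographic order, with leading terms $L_1,\dots,L_N$.

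For $R\in[1,\infty)^{3m}$, let $|P|_R$ be the sum of the absolute values of the terms of $P$ evaluated at $R$. By taking $R_1\gg\dots\gg R_{3m}\gg1$, we can arrange that $|g_i-L_i|_R\le|L_i|_R/2$ for every $i$.

Each step in the division of a member $P$ of the ideal cancels the current leading term by subtracting $\tau g_i$, for some term $\tau$. This lowers $|\cdot|_R$ by at least $|\tau|_R|L_i|_R/2$. The process ends at zero, so $P=\sum_iq_ig_i$ with $\sum_i|q_i|_R\le C|P|_R$.

On the cube $[-1,1]^{3m}$ we have $|q_i|\le|q_i|_R$ and $|g_i|\le C\max_{1\le l\le J}|b_l|$. The coefficients of $b_j$ are nonnegative, so (4) gives $|b_j|_R\le C^j$. This proves (7) when $\max_gw_g\le1$. Both sides scale linearly in $w$, so (7) holds for all $w$.

**Step 2.** It remains to show that $\max_{1\le i\le J}|b_i|\le C\max_{1\le i\le2m}|b_i|$. Otherwise, after rescaling $w$, there is a sequence along which the first maximum equals one and the second tends to zero.

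Fix $\theta=(0,\sigma^2)$ with $\sigma>\max(1,2C)$, where $C$ is the constant in (7). By (5),
$$
d:=\sum_gw_g\Big(\frac{\phi_{\theta+z_g}}{\phi_\theta}-1\Big)=\sum_{j\ge1}b_j\sigma^{-j}h_j(\cdot/\sigma)\quad\text{in }L^2(\phi_\theta).
$$
By (7), a subsequence converges in $L^2(\phi_\theta)$ to some $d^*\ne0$ that is orthogonal to all polynomials of degree at most $2m$. Lemma 1 gives polynomials $q$ of degree at most $2m$ and unit norm with $qd\ge0$. A further subsequence has $q\to q^*\ne0$. Then $q^*d^*\ge0$ and $\int q^*d^*\phi_\theta=0$, which forces $d^*=0$. This is a contradiction. ∎

## Appendix B. Proofs of the non-asymptotic results

### B.1 Two lemmas

The first lemma is a standard bracketing bound in the manner of Wong and Shen (1995).

**Lemma 3.** *Let the sample come from $\mathcal K\varphi^*$ with $\varphi^*\in\mathcal P^G_0$, and let $n\ge2$ and $u>0$. With probability at least $1-e^{-u}$,*
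$$
l_n(\varphi)-l_n(\varphi^*)\le-\tfrac n2\mathsf h^2(\varphi,\varphi^*)+2u+C\log n\qquad\text{for all }\varphi\in\mathcal P^G_0.
$$

*Proof.* The density $\varphi(y)$ is Lipschitz in its parameters, with an integrable Lipschitz coefficient. A parameter grid therefore gives at most $n^C$ functions $U$ with $\int U\le1+1/n$, such that each $\varphi$ lies below one of them. Put $A(U)=\int(\mathcal KU\,\mathcal K\varphi^*)^{1/2}\,\mathrm d\nu$. By Markov's inequality and a union bound, with probability at least $1-e^{-u}$,
$$
\tfrac12\{l_n(U)-l_n(\varphi^*)\}\le n\log A(U)+u+C\log n\qquad\text{for all }U.
$$
If $\varphi\le U$, then $\mathsf h^2(U,\varphi)\le1/n$, so $\mathsf h^2(U,\varphi^*)\ge\mathsf h^2(\varphi,\varphi^*)/2-1/n$. Hence
$$
A(U)=\tfrac12\Big\{\int U+1-\mathsf h^2(U,\varphi^*)\Big\}\le1+\frac1n-\frac14\mathsf h^2(\varphi,\varphi^*).
$$
The result follows from $l_n(\varphi)\le l_n(U)$ and $\log A\le A-1$. ∎

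Given a mixture $\varphi$ and a center $\theta\in\Theta$, define $b_j$ by (1) with $w_g=\alpha_g$ and $z_g=\theta_g-\theta$. Put $b=(b_1,\dots,b_{2G})^{\mathrm T}$ and $\epsilon=\max_g\|z_g\|$.

**Lemma 4.** *For $\delta>0$, $\varphi\in\mathcal P^G_\delta$ and $\theta\in\Theta$, we have $\epsilon^{2G}\le C|b|$ and $|b|\le C\,\mathsf h(\varphi,\phi_\theta)$.*

*Proof.* The first bound follows from (2), since $b$ is bounded. If the second fails, there is a sequence with $\mathsf h/|b|\to0$, and hence $\mathsf h\to0$. Pass to a subsequence along which all parameters converge, with $\theta\to\theta^*$ and $b/|b|\to\beta$.

By (C1), linear independence and $\alpha_g\ge\delta$, we have $\epsilon\to0$. By (4) and (6), the terms of $\varphi-\phi_\theta$ of order above $2G$ have total $L^1$ norm $O(\epsilon^{2G+1})=o(|b|)$. Thus $(\varphi-\phi_\theta)/|b|$ converges in $L^1$ to the nonzero function $\sum_{j=1}^{2G}\beta_j\psi_{j,\theta^*}$. But $\mathcal K$ is an $L^1$ contraction and $\int|\mathcal K(\varphi-\phi_\theta)|\,\mathrm d\nu\le2\mathsf h$. So $\mathcal K$ annihilates this function, contrary to (C1). ∎

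### B.2 Proof of Theorem 1

Take the center $\theta=\theta_0$ and let $n$ be large. Fix $u\in[\log n,\,n^{1/(4G+1)}]$ and put $\rho=(u/n)^{1/(4G)}$. We repeatedly use
$$
n\rho^{4G}=u,\qquad u\rho\le1,\qquad\rho\sqrt u\le(\log n)^{-1/2}.\tag{8}
$$

**Step 1. Bounds on the scores.** Let $\tilde y=(y-\mu_0)/\sigma_0$ and
$$
s_j(x)=\frac{\mathcal K\psi_{j,\theta_0}(x)}{\mathcal K\phi_{\theta_0}(x)}=\sigma_0^{-j}\,\mathbb E\{h_j(\tilde y)\mid x\}.
$$
For $j\ge1$, $\mathbb Es_j=0$ and $\mathbb Es_j^2\le C^j$. By (C1) and compactness, $\int|\mathcal K\sum_{j=1}^{2G}\beta_j\psi_{j,\theta_0}|\,\mathrm d\nu\ge c|\beta|$. The covariance matrix $\Sigma$ of $s=(s_1,\dots,s_{2G})^{\mathrm T}$ therefore has its eigenvalues in $[c,C]$.

Define $T(x)\ge1$ by $T^2=1+\log\mathbb E(e^{\tilde y^2/4}\mid x)$, so that $\mathbb Ee^{T^2}=e\sqrt2\le4$. Apply (3) with $t=\sqrt j/T$, and note that $|\tilde y|t\le\tilde y^2/(4T^2)+j$. The conditional Jensen inequality then gives
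$$
|s_j(x)|\le\{CT(x)\}^j.\tag{9}
$$

**Step 2. A likely event.** Put $Z_j=n^{-1/2}\sum_is_j(x_i)$, $Z=(Z_1,\dots,Z_{2G})^{\mathrm T}$ and $T_i=T(x_i)$. With probability at least $1-Ce^{-u}$, the conclusion of Lemma 3 holds, $\max_iT_i^2\le2u$, and
$$
|Z_j|\le C^j\sqrt u\,(1+u^{j/2}\rho^{2G})\qquad\text{for all }j\ge1,\tag{10}
$$
$$
\Big|\frac1n\sum_is(x_i)s(x_i)^{\mathrm T}-\Sigma\Big|\le C\rho,\qquad\frac1n\sum_iT_i^{4G+2}\le C.\tag{11}
$$

Indeed, the bound on $\max_iT_i^2$ fails with probability at most $4ne^{-2u}\le4e^{-u}$. Multiply every summand by $1\{T_i^2\le2u\}$. By the Cauchy-Schwarz inequality, this changes the mean of $s_j$ by at most $C^j/n$, and the other means by at most $C/n$.

Now apply Bernstein's inequality, using (9). At level $u+j$ it gives $|Z_j|\le C^j(\sqrt u+u^{1+j/2}/\sqrt n)$, which is (10). At level $u$ it bounds the deviations of the two averages in (11) by $C(\sqrt{u/n}+u^{2G+1}/n)$ and $C(\sqrt{u/n}+u^{2G+2}/n)$. These suffice by (8).

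In Steps 3 to 5 we work on this event. Note that $|Z|\le C\sqrt u$.

**Step 3. Quadratic expansion.** Fix a large constant $A$, and consider $\varphi\in\mathcal P^G_\delta$ with $|b|\le A\sqrt{u/n}=A\rho^{2G}$. By Lemma 4, $\epsilon\le C\rho$. By (4), (6) and (9),
$$
d_i:=\frac{\mathcal K\varphi(x_i)}{\mathcal K\phi_{\theta_0}(x_i)}-1=b^{\mathrm T}s(x_i)+r_i,\qquad r_i=\sum_{j>2G}b_js_j(x_i),
$$
where $|r_i|\le C(\rho T_i)^{2G+1}$. For $j>2G$, (8) and (10) give $|Z_j|\le C^j\sqrt u\,u^{(j-2G-1)/2}$. Therefore
$$
\Big|\sum_ir_i\Big|\le C\sqrt{nu}\,\rho^{2G+1}\sum_{l\ge0}(C\rho\sqrt u)^l\le Cu\rho.
$$
From (11), $\sum_ir_i^2\le Cu\rho^2$ and $\sum_i\{b^{\mathrm T}s(x_i)\}^2=nb^{\mathrm T}\Sigma b+O(u\rho)$. Hence $\sum_id_i^2=nb^{\mathrm T}\Sigma b+O(u\rho)=O(u)$. Also $\max_i|d_i|\le C\rho^{2G}u^G\le C\rho$. Expanding the logarithm gives, uniformly in $\varphi$,
$$
2\{l_n(\varphi)-l_n(\phi_{\theta_0})\}=2\sqrt n\,b^{\mathrm T}Z-nb^{\mathrm T}\Sigma b+O(u\rho).\tag{12}
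$$

**Step 4. Maximization.** By Lemmas 3 and 4, if $A$ is large then (12) applies to every $\varphi\in\mathcal P^G_\delta$ satisfying
$$
l_n(\varphi)\ge l_n(\phi_{\theta_0})+\min_{\alpha\in\mathcal A}\mathrm{pen}(\alpha).\tag{13}
$$
For all such $\varphi$, (12) is at most $Z^{\mathrm T}\Sigma^{-1}Z+O(u\rho)$.

Conversely, fix any weights $\alpha_g\ge\delta$. Theorem 2 provides $z_1,\dots,z_G$ with $b=\Sigma^{-1}Z/\sqrt n$ and $\epsilon\le C\rho$. For large $n$, the points $\theta_0+z_g$ belong to $\Theta$. Thus the supremum of the left side of (12) is $Z^{\mathrm T}\Sigma^{-1}Z+O(u\rho)$, whether the weights are fixed or free.

For a single normal density $\phi_{\theta_0+(a,v)}$, we have $(b_1,b_2)=(a,(a^2+v)/\sqrt2)$, which takes every value near zero. If $|(b_1,b_2)|=O(\sqrt{u/n})$, then $|a|+|v|=O(\sqrt{u/n})$ and $b_j=O(u/n)$ for $3\le j\le2G$. Let $Z_*$ and $\Sigma_*$ be the blocks for the first two coordinates. By (12), the supremum over single normal densities is $Z_*^{\mathrm T}\Sigma_*^{-1}Z_*+O(u\rho)$. We conclude that
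$$
\mathrm{LR}_n(\delta)=R_n+O(u\rho),\qquad R_n=Z^{\mathrm T}\Sigma^{-1}Z-Z_*^{\mathrm T}\Sigma_*^{-1}Z_*.
$$

**Step 5. The EM updates.** As in Wang, Chen and Xi (2023), we control the weights and the components alternately. Choose $\delta$ so that all initial weights are at least $2\delta$. EM updates do not decrease the penalized likelihood, so every iterate satisfies (13).

If the current weights are at least $\delta$, then $\epsilon\le C\rho$. By (4), (6) and (9),
$$
\frac{\mathcal K\phi_{\theta_g}(x_i)}{\mathcal K\phi_{\theta_0}(x_i)}=1+O(\rho\sqrt u)\qquad\text{for all }g,i.
$$
The next update therefore changes the weights by $O(\rho\sqrt u)$. By induction, they stay above $\delta$ for all $K$ steps, and $\mathrm{pen}(\alpha^{(K)})=\mathrm{pen}(\alpha^{(0)})+O(u\rho)$.

The final likelihood is at most the supremum over free weights. The final penalized likelihood is at least its initial value, in which the weights are fixed. Step 4 now gives $\Lambda_n=R_n+O(u\rho)$ for the EM-test as well.

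**Step 6. Gaussian approximation.** Gram-Schmidt orthogonalization gives $R_n=|n^{-1/2}\sum_i\zeta(x_i)|^2$. Here $\zeta$ takes values in $\mathbb R^{2G-2}$, has mean zero and identity covariance, and satisfies $|\zeta|\le CT^{2G}$.

We use the following theorem of Zaitsev (1987). Let $Y$ be a sum of independent centered random vectors of norm at most $\tau$, and let $N$ be centered Gaussian with the same covariance as $Y$. For every Borel set $E$ and $r>0$,
$$
\mathbb P(Y\in E)\le\mathbb P(N\in E^r)+C\exp\{-r/(C\tau)\},
$$
and the same holds with $Y$ and $N$ exchanged. Here $E^r$ is the $r$-neighborhood of $E$, and $C$ depends only on the dimension.

Apply this to the summands $\zeta(x_i)/\sqrt n$, truncated as in Step 2 and centered. Centering shifts their sum by $O(n^{-1/2})$, and its covariance is $I+O(1/n)$. Take $\tau=Cu^G/\sqrt n$ and $r=Cu\tau\le C\rho\sqrt u$, and let $E$ be the complement of a ball.

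Write $\bar F(t)=\mathbb P(\chi^2_{2G-2}>t)$ for real $t$. Together with Steps 4 and 5, the theorem gives, for $0\le t\le u$,
$$
\bar F(t+Cu\rho)-Ce^{-u}\le\mathbb P(\Lambda_n>t)\le\bar F(t-Cu\rho)+Ce^{-u}.
$$
A chi-square law with at least two degrees of freedom has hazard rate at most $1/2$. Hence $\bar F(t\pm Cu\rho)=\bar F(t)\{1+O(u\rho)\}$ and $\bar F(t)\ge e^{-t/2}$. With $u=t+\log n$, the relative error is $O(u\rho+1/n)=O(u\rho)$, as claimed. ∎

### B.3 Proof of Theorem 3

For an irrelevant feature, apply Lemma 3 with $u=\log(np)$. Since the penalty is nonpositive, both statistics are at most $C_1\log(np)$ with probability at least $1-1/(np)$. For (a) and (b), it remains to show that each relevant feature is missed with probability at most $5/(np)$. Let $\varphi^*$ be its latent density.

**(a)** For every center $\theta\in\Theta$, we have $\epsilon\ge\gamma/2$. Lemma 4 gives $\mathsf h^2(\varphi^*,\phi_\theta)\ge c\gamma^{4G}$. By Lemma 3, with probability at least $1-1/(np)$,
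$$
\mathrm{LR}_n(\delta)\ge2\Big\{l_n(\varphi^*)-\sup_\theta l_n(\phi_\theta)\Big\}\ge cn\gamma^{4G}-C\log(np).
$$
This exceeds $t_n$ if $C_2$ is large.

**(b)** Standardize the feature to have mean zero and variance one. This changes $\gamma$ by a bounded factor. The new parameter set lies in a fixed compact set and contains a fixed neighborhood of $(0,1)$.

Write $\phi=\phi_{(0,1)}$, and let $b_j^*$ be the coefficients of $\varphi^*$ about $(0,1)$. By (5), $b_j^*=\mathbb Eh_j(x)$. Put $\Delta=|b^*|$. By Lemma 4 and (4),
$$
c\gamma^{2G}\le\Delta\le C,\qquad|b_j^*|\le C^j\Delta\quad(j\ge1).
$$

Fix $\alpha^{(0)}\in\mathcal A$ and a small constant $\eta>0$. Theorem 2 gives a mixture $\tilde\varphi$ with weights $\alpha^{(0)}$, coefficient vector $b=\eta b^*$ and $\epsilon^{2G}\le C\eta\Delta$. Its components lie in the parameter set, and $|b_j|\le C^j\epsilon^{j-2G}\eta\Delta$ for $j>2G$.

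Let $d=\tilde\varphi/\phi-1$, and fix $\kappa>0$ with $\mathbb Ee^{3\kappa x^2}\le C$. For small $\eta$, (4) gives $|d|\le C\eta\Delta e^{\kappa x^2}$, and a direct comparison of normal densities gives $\phi/\tilde\varphi\le2e^{\kappa x^2}$. Moreover,
$$
\mathbb Ed=\sum_{j\ge1}b_jb_j^*\ge\eta\Delta^2(1-C\epsilon).
$$
Therefore, for $\eta$ sufficiently small,
$$
\mathbb E\frac{\phi}{\tilde\varphi}=1-\mathbb Ed+\mathbb E\frac{d^2}{1+d}\le1-\eta\Delta^2(1-C\epsilon-C\eta)\le1-\frac{\eta\Delta^2}2.
$$
By Markov's inequality, $l_n(\tilde\varphi)-l_n(\phi)\ge n\eta\Delta^2/4$ with probability at least $1-e^{-n\eta\Delta^2/4}$.

In terms of the sample mean and variance,
$$
\sup_\theta l_n(\phi_\theta)-l_n(\phi)\le\frac n2\big(\bar x^2+\hat\sigma^2-1-\log\hat\sigma^2\big).
$$
By Bernstein's inequality for $x$ and $x^2$, this is at most $n\eta\Delta^2/8$ with probability at least $1-4e^{-cn\Delta^2}$. By the monotonicity of EM, we obtain $\mathrm{EM}_n^{(K)}\ge n\eta\Delta^2/4-C$ with probability at least $1-5e^{-cn\Delta^2}$. Taking $C_2$ large proves (b).

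**(c)** By Theorem 2, there is $z$ with $\Phi_\alpha(z)=(0,\dots,0,1)$. The $z_g$ are not all equal, since $b_1=b_2=0$ would then force $z=0$. Dilate them so that their heterogeneity is $\gamma$. Fix $\theta_0\in\Theta_0$ and put $\varphi=\sum_g\alpha_g\phi_{\theta_0+z_g}$.

For small $c$, this mixture belongs to $\mathcal P^G_\delta$, and its mean and variance are given by $\theta_0$. By (4) and (6),
$$
\int\frac{(\varphi-\phi_{\theta_0})^2}{\phi_{\theta_0}}=\sum_{j\ge2G}\sigma_0^{-2j}b_j^2\le C\gamma^{4G}.
$$
Consider $p$ models with independent features. In the $l$th model, feature $l$ has latent density $\varphi$ and all others have $\phi_{\theta_0}$. By data processing, the Kullback-Leibler divergence of each sample law from the fully homogeneous one is at most $Cn\gamma^{4G}$. Fano's inequality bounds the largest error probability below by
$$
1-\frac{Cn\gamma^{4G}+\log2}{\log p},
$$
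which is at least $1/2$ for small $c$. ∎

## Appendix C. Proofs of the asymptotic results

### C.1 A quadratic approximation

The next lemma is a version of the arguments of Gassiat (2002) and Liu and Shao (2003). Write $d_\varphi=\mathcal K\varphi/\mathcal K\varphi_0-1$ and $W_n(d)=n^{-1/2}\sum_i\{d(x_i)-\mathbb Ed\}$.

**Lemma 5.** *Let $\mathcal M$ be a model containing $\varphi_0$, and let $\mathcal C\subset L^2(P_0)$ be a cone. Let $\mathcal B=\{\sum_l\beta_le_l:|\beta_l|\le1\}$, where $\|e_l\|_2$ decays geometrically. Suppose that:*

*(i) every nonzero $d_\varphi$ with $\varphi\in\mathcal M$, and every nonzero element of $\mathcal C$, lies in a fixed multiple of $\mathcal B$ after division by its norm;*

*(ii) if $\varphi_n\in\mathcal M$ and $0<\|d_{\varphi_n}\|_2\to0$, then all limit points of $d_{\varphi_n}/\|d_{\varphi_n}\|_2$ lie in $\mathcal C$;*

*(iii) every element of $\mathcal C$ is an $L^2$ limit of $\sqrt n\,d_{\varphi_n}$ with $\varphi_n\in\mathcal M$.*

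*Then $2\sup_{\mathcal M}\{l_n(\varphi)-l_n(\varphi_0)\}\xrightarrow{d}Q(\mathcal C)<\infty$, jointly for finitely many such models.*

*Proof.* The set $\mathcal B$ is compact in $L^2(P_0)$ and has the square-integrable envelope $\sum_l|e_l|$. Discretizing its first $O(\log(1/r))$ coefficients shows that its bracketing entropy at scale $r$ is $O(\log^2(1/r))$. A class with a finite bracketing integral is Donsker (van der Vaart, 1998, Theorem 19.5), so $\mathcal B$ is Donsker. With $P_n$ the empirical measure, dominated convergence also gives
$$
\sup_{d\in\mathcal B}|(P_n-P_0)d^2|\le\sum_{l,l'}|(P_n-P_0)e_le_{l'}|=o_p(1).
$$

The maximum of the envelope over the sample is $o_p(\sqrt n)$. For each fixed $M$, Taylor expansion therefore gives
$$
2\sum_i\log\Big\{1+\frac{r\,d(x_i)}{\sqrt n}\Big\}=2rW_n(d)-r^2+o_p(1),\tag{14}
$$
uniformly over $0\le r\le M$ and the unit vectors $d$ in (i).

For large $M$, with probability close to one, the left side is negative at $r=M$ for all such $d$. It is concave in $r$ and vanishes at zero, so it remains negative for larger $r$ wherever it is defined. We may thus restrict the supremum to $\|d_\varphi\|_2\le M/\sqrt n$.

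By (ii) and compactness, the corresponding unit vectors approach the unit vectors of $\mathcal C$ uniformly. Equation (14) and asymptotic equicontinuity then bound the statistic above by $\sup_{\mathcal C}\{2W_n(d)-\|d\|_2^2\}+o_p(1)$. The matching lower bound follows by applying (iii) to a finite net of $\{d\in\mathcal C:\|d\|_2\le M\}$. The Donsker property and the continuous mapping theorem finish the proof. ∎

### C.2 Proof of Theorem 4

We first prove (c) by verifying the conditions of Lemma 5 for $\mathcal M=\mathcal P^G_0$ and $\mathcal C=\mathcal T$.

**Step 1. The set $\mathcal B$.** Use Jensen's inequality, the variance condition, and (4) with small $\kappa$. They give $C_0\ge1$ such that
$$
\|s_{j,\theta}\|_2\le\Big(\int\psi_{j,\theta}^2/\varphi_0\Big)^{1/2}\le C_0^{j+1}\qquad(j\ge0,\ \theta\in\Theta).
$$
Cover $\Theta$ by finitely many $\|\cdot\|$-balls of radius $\min\{r_0,1/(10C_0)\}$, with centers in $\Theta$ that include the $\theta_{0k}$. Let the $e_l$ be the functions $(2C_0)^{-j}s_{j,\theta}$, where $j\ge0$ and $\theta$ is a center, listed in increasing order of $j$. By (4) and (6), $s_{0,\theta}\in\mathcal B$ for all $\theta\in\Theta$, and $\theta\mapsto s_{0,\theta}$ is continuous in $L^2(P_0)$.

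**Step 2. Limits of normalized scores.** Take any sequence $\varphi_n\in\mathcal P^G_0$ with $\varphi_n\ne\varphi_0$. Pass to a subsequence along which each component $\theta_g$ converges to some $\theta_g^*$. Let $I_k=\{g:\theta_g^*=\theta_{0k}\}$ and $m_k=|I_k|\ge0$, and let $I_0$ contain the remaining indices. Put
$$
b_{kj}=\sum_{g\in I_k}\alpha_gB_j(\theta_g-\theta_{0k})-\pi_k1\{j=0\},\qquad
\Gamma_n=\sum_k\sum_{j=0}^{2m_k}|b_{kj}|+\sum_{g\in I_0}\alpha_g.
$$
By (6), for large $n$,
$$
d_{\varphi_n}=\sum_k\sum_{j\ge0}b_{kj}s_{j,\theta_{0k}}+\sum_{g\in I_0}\alpha_gs_{0,\theta_g}.
$$
Lemma 2 gives $|b_{kj}|\le C^j\epsilon_n^{j-2m_k}\Gamma_n$ for $j>2m_k$, where $\epsilon_n\to0$. Consequently $\Gamma_n>0$, and $d_{\varphi_n}/\Gamma_n$ eventually lies in a fixed multiple of $\mathcal B$. The terms with $j>2m_k$ have total norm $o(\Gamma_n)$. Along a further subsequence,
$$
\frac{d_{\varphi_n}}{\Gamma_n}\to d^*=\sum_k\sum_{j=0}^{2m_k}\beta_{kj}s_{j,\theta_{0k}}+\sum_{g\in I_0}\omega_gs_{0,\theta_g^*},
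$$
where $\omega_g\ge0$ and $\sum|\beta_{kj}|+\sum\omega_g=1$. By linear independence and (C1), $d^*\ne0$.

Thus every sequence has a subsequence along which $d_{\varphi_n}/\|d_{\varphi_n}\|_2$ stays in a fixed multiple of $\mathcal B$. Since each $d_\varphi$ lies in $2\mathcal B$, this proves (i) for the functions $d_\varphi$. If in addition $\|d_{\varphi_n}\|_2\to0$, then $\Gamma_n\to0$. This forces $m_k\ge1$ for all $k$, since otherwise $|b_{k0}|=\pi_k$. Hence $d^*\in\mathcal T$, which proves (ii).

**Step 3. Every direction is attained.** Let
$$
d=\sum_k\sum_{j=0}^{2m_k}\beta_{kj}s_{j,\theta_{0k}}+\sum_l\omega_ls_{0,\theta_l}\in\mathcal T.
$$
Since $d$ has mean zero, $\sum_k\beta_{k0}+\sum_l\omega_l=0$. Give $\theta_l$ the weight $\omega_l/\sqrt n$, and divide the weight $\pi_k+\beta_{k0}/\sqrt n$ equally among $m_k$ components.

By Theorem 2, these components can be placed within $\|\cdot\|$-distance $Cn^{-1/(4m_k)}$ of $\theta_{0k}$ so that $b_{kj}=\beta_{kj}/\sqrt n$ for $1\le j\le2m_k$. By (4), the terms with $j>2m_k$ have norm $O(n^{-1/2-1/(4m_k)})$. Hence $\sqrt n\,d_{\varphi_n}\to d$ in $L^2(P_0)$, which proves (iii). The convergence also holds wherever the envelope is finite. As $\mathcal B$ is closed under these limits, the rest of (i) follows.

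The same argument with $G_0$ in place of $G$ gives the cone $V_{\mathbf 1}$. Lemma 5 now proves (c).

**Step 4. Weights bounded below.** Let $0<\delta<\min_k\pi_k/G$. Take small disjoint closed balls in $\Theta$ around the $\theta_{0k}$, whose union satisfies the variance condition.

By Lemma 3, $\mathsf h(\varphi,\varphi_0)\to0$ in probability, uniformly over $\varphi$ with $l_n(\varphi)\ge l_n(\varphi_0)$. By compactness, (C1) and $\alpha_g\ge\delta$, all components of all such mixtures lie in the balls with probability tending to one. The same holds for the null model. We may therefore replace $\Theta$ by the union of the balls. If the balls are small enough, the restriction in $\mathrm{LR}_n^{\mathbf m}$ becomes the requirement that ball $k$ contain exactly $m_k$ components.

In Step 2, $\Gamma_n\to0$ now forces $I_0=\emptyset$. The weights used in Step 3 tend to $\pi_k/m_k>\delta$, so they are admissible. The cones are therefore $V_{\mathbf m}$ in (a), $\bigcup_{|\mathbf m|=G}V_{\mathbf m}$ in (b), and $V_{\mathbf 1}$ for the null model. Lemma 5 gives the stated limits.

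Finally, $Q(V_{\mathbf m})$ is the squared length of the projection of $W$ onto $V_{\mathbf m}$. By (C1), $\dim V_{\mathbf m}=2|\mathbf m|+G_0-1$. Since $V_{\mathbf 1}\subset V_{\mathbf m}$, the difference in (a) is chi-square with $2(G-G_0)$ degrees of freedom. ∎

## Appendix D. Examples

Condition (C1) is immediate when $x=y$. In each example below, $F$ belongs to the span in (C1) and satisfies $\mathcal KF=0$.

**Example 1 (Poisson-lognormal counts).** Given $y$, let $x$ be Poisson with mean $e^y$. For $|t|\le1$,
$$
\int\exp\{-(1-t)e^y\}F(y)\,\mathrm dy=\sum_{x\ge0}t^x\,\mathcal KF(x)=0.
$$
Uniqueness of Laplace transforms gives $F=0$.

**Example 2 (Censoring).** Let $x=\max(y,0)$. Then $F$ vanishes on $(0,\infty)$. Since $F$ is analytic, $F=0$.

**Example 3 (Measurement error).** Let $x=y+e$, where $e$ is independent of $y$ and has a known law. The characteristic function of $e$ is nonzero near the origin, so the Fourier transform of $F$ vanishes there. This transform is entire, so $F=0$.
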